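# CURRENT STATUS DATA WITH COMPETING RISKS: FINITE SAMPLE BOUNDS AND EXACT RATES OF CONVERGENCE OF THE MLE

Claude

*Autonomous unpublished manuscript*

Groeneboom, Maathuis and Wellner [*Ann. Statist.* (2008) **36** 1031–1063] showed that the nonparametric maximum likelihood estimator (MLE) for current status data with $K$ competing risks converges locally at rate $n^{1/3}$, provided that all sub-distribution functions have positive derivatives. We prove an exponential bound for the pointwise error of the MLE that holds for every sample size and every distribution of the data, with optimal dependence on $K$. It yields the local rate for one component without conditions on the others, and the optimal envelope for the error around a point. Under smoothness conditions we find the exact constants in the tail of the error and in its supremum norm. No estimator that converges at rate $n^{1/3}$ uniformly over Lipschitz classes has better constants, and for $K\ge2$ those of the "naive estimator" are strictly worse. The proofs rest on an extension of the max–min formula of isotonic regression.

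## 1. Introduction

A system fails at time $X$ from a cause $Y\in\{1,\dots,K\}$. It is inspected once, at an independent time $T$ with distribution $G$. The inspection reveals whether $X\le T$ and, if so, the value of $Y$. The aim is to estimate the sub-distribution functions $F_{0k}(t)=P(X\le t,Y=k)$. The usual estimators are the MLE $\widehat F_n$ and the naive estimator $\widetilde F_n$ of [10], which treats each cause separately.

The local theory of the MLE is due to Groeneboom, Maathuis and Wellner [6, 7]. They assume that $G$ and all $F_{0k}$ have continuous positive derivatives near $t_0$. Their Theorem 4.17 in [6] gives $\widehat F_{nk}(t_0)-F_{0k}(t_0)=O_p(n^{-1/3})$. It is deduced from their Theorem 4.10, which bounds the error of $\sum_k\widehat F_{nk}$ on a neighborhood of $t_0$ by $O_p(1)$ times
$$n^{-1/3}(1\vee n^{1/3}|t-t_0|)^{\beta},\qquad 0<\beta<1. \tag{1}$$
Malov [12] adapted their method to obtain the uniform rate $(n/\log n)^{1/3}$ on intervals where all $dF_{0k}/dG$ are bounded above and away from zero. These results are asymptotic, do not identify constants, and restrict all components at once. Simulations in [7] favor the MLE over the naive estimator, but we know of no proof of such an advantage.

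We improve these results in two directions. First, we remove the assumptions. Theorem 3.1 states that for all $n$, $K$, $F_0$, $G$, $t\le t'$ and $y\ge0$,
$$P\left(\widehat F_{nk}(t)>F_{0k}(t')+10\sqrt{\frac{K+y}{nG([t,t'])}}\right)\le 2e^{-y},$$
and similarly for deviations downward. As a consequence, the power in (1) can be replaced by the cube root of a logarithm, for each component, and only that component needs to be Lipschitz.

Second, in the smooth case we determine the constants. For a function $J_k$ given by a variational problem, Theorem 4.6 shows that
$$\log P\bigl(n^{1/3}|\widehat F_{nk}(t)-F_{0k}(t)|>x_n\bigr)\sim-\tfrac12J_k(t)x_n^3$$
if $1\ll x_n\ll n^{1/3}$, and that on compact intervals $I$,
$$\Bigl(\frac n{\log n}\Bigr)^{1/3}\sup_I|\widehat F_{nk}-F_{0k}|\to_p\Bigl(\frac2{3\min_IJ_k}\Bigr)^{1/3}.$$
These constants are optimal (Theorem 4.5), and for $K\ge2$ the naive estimator does not attain them (Corollary 4.8).

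For a single monotone function much of this is known. Risk bounds based on the max–min formula are given in [14], moderate deviations in [5], and the limit law of the supremum distance for Grenander-type estimators in [4]. These works use an explicit representation of the estimator, which the MLE lacks when $K\ge2$.

The paper is organized as follows. Section 2 proves deterministic max–min inequalities for the MLE. Section 3 derives the finite sample bound and the rates. Section 4 treats the exact constants, and three technical proofs are postponed to Section 5.

## 2. The estimators

### 2.1. Definitions

Let $\mathcal F_K$ be the set of $K$-tuples of sub-distribution functions with $F_+=\sum_{k\le K}F_k\le1$, and put $F_{K+1}=1-F_+$. For $S\subset\{1,\dots,K\}$ we write $F_S=\sum_{k\in S}F_k$, and likewise for other vectors. The data are i.i.d. pairs $(T_r,\Delta^r)$, $r=1,\dots,n$, where $\Delta_k=1\{X\le T,Y=k\}$ for $k\le K$ and $\Delta_{K+1}=1\{X>T\}$. We only use that, given $T$, the vector $\Delta$ is multinomial with probabilities $F_{01}(T),\dots,F_{0,K+1}(T)$ for some $F_0\in\mathcal F_K$.

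The MLE $\widehat F_n$ is any measurable maximizer of $\sum_r\sum_{k\le K+1}\Delta_k^r\log F_k(T_r)$ over $\mathcal F_K$. The naive estimator $\widetilde F_{nS}$ of $F_{0S}$ is the MLE with $K=1$ for the reduced data $(T_r,\Delta^r_S)$.

Let $\tau_1<\dots<\tau_m$ be the distinct inspection times. Let $n_i$ be the number of observations at $\tau_i$, and $N_k(i)$ the number of these with $\Delta_k=1$. Put
$$x_i=\sum_{l\le i}n_l,\quad V_k(i)=\sum_{l\le i}N_k(l),\quad p_k(i)=\widehat F_{nk}(\tau_i),\quad q(i)=1-p_+(i),$$
with $x_0=V_k(0)=p_k(0)=0$. We read $0/0$ as $0$.

### 2.2. Characterization

Define $\lambda_i=N_{K+1}(i)/q(i)$ for $i<m$, and $\lambda_m=n-\sum_{i<m}\lambda_i$. For $k\le K$ and $0\le i\le m$, let
$$\phi_k(i)=\sum_{l>i}\Bigl\{\lambda_l-\frac{N_k(l)}{p_k(l)}\Bigr\},\qquad U_k(i)=p_k(i)\phi_k(i),\qquad D(i)=\sum_{k=1}^KU_k(i).$$
The next lemma recasts the optimality conditions of [6], Proposition 2.6.

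**Lemma 2.1.** *We have $\lambda_i\ge0$ and $q(i)\lambda_i=N_{K+1}(i)$ for all $i$. Moreover $\phi_k\ge0$, and $\phi_k(i)=0$ if $p_k(i+1)>p_k(i)$. The functions $U_k$ and $D$ are nonnegative, vanish at $0$ and $m$, and satisfy*
$$U_k(i)-U_k(i-1)=N_k(i)-p_k(i)\lambda_i,\qquad D(i)-D(i-1)=n_i-\lambda_i. \tag{2}$$

*Proof.* The increments $p_k(i+1)-p_k(i)$ and the remaining mass $q(m)$ range over a simplex, and the likelihood is homogeneous of degree $n$ in these variables. At a maximum, each partial derivative of the log likelihood is therefore at most $n$, with equality if the variable is positive. That is,
$$\sum_{l>i}\frac{N_k(l)}{p_k(l)}+\sum_{l\le i}\frac{N_{K+1}(l)}{q(l)}\le n\quad(0\le i<m),\qquad \sum_{l\le m}\frac{N_{K+1}(l)}{q(l)}\le n,$$
with equality if $p_k(i+1)>p_k(i)$ and if $q(m)>0$, respectively. This gives the statements about $\lambda$ and $\phi_k$, and shows that $U_k(i-1)=p_k(i)\phi_k(i-1)$. The first identity in (2) follows, and the second is its sum over $k$. □

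The inequality $D\ge0$ is a finite sample counterpart of Proposition 2.5 in [7].

### 2.3. Max–min inequalities

Let $H$ be a function on $\{0,\dots,m\}$. For $u\le s\le v$, let $C_{uv}H(s)$ be the height at $x_s$ of the chord joining $(x_u,H(u))$ and $(x_v,H(v))$. For $a\le s\le b$ put
$$\Gamma_{ab}H(s)=\max_{a\le u\le s\le v\le b}\{H(s)-C_{uv}H(s)\}\ge0.$$
This is the distance from $H$ to its greatest convex minorant on $[a,b]$, and it is subadditive in $H$. Define
$$R_k(a,s,b)=\sum_{j\le K,\ j\ne k}\Gamma_{ab}V_j(s).$$
Note that $R_k$ is an explicit function of the data.

The components of the MLE interact only through $D$. The key observation is that $D$ is nearly convex on every interval.

**Proposition 2.2.** *For all $k\le K$, all $a\le s\le b$ and all $i$,*
$$p_k(i)\,\Gamma_{ab}D(s)\le U_k(s)+R_k(a,s,b). \tag{3}$$

*Proof.* We first show that for every $j\le K$,
$$\Gamma_{ab}U_j(s)\le\Gamma_{ab}V_j(s)+p_j(s)\Gamma_{ab}D(s). \tag{4}$$
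If $U_j(s)=0$, the left side is zero. Otherwise let $\sigma<s<\sigma'$ be the zeros of $U_j$ closest to $s$. By Lemma 2.1, $p_j=p_j(s)$ on $(\sigma,\sigma']$. Hence, by (2), $U_j-V_j-p_j(s)D$ is an affine function of $x_l$ for $l\in[\sigma,\sigma']$.

Given $a\le u\le s\le v\le b$, put $u'=u\vee\sigma$ and $v'=v\wedge\sigma'$. As $U_j\ge0$, moving an endpoint of a chord inward to a zero of $U_j$ cannot raise the chord at $s$. Thus
$$\begin{aligned}U_j(s)-C_{uv}U_j(s)&\le U_j(s)-C_{u'v'}U_j(s)\\&=\{V_j(s)-C_{u'v'}V_j(s)\}+p_j(s)\{D(s)-C_{u'v'}D(s)\},\end{aligned}$$
which proves (4).

Now use subadditivity, (4) for $j\ne k$, and $\Gamma_{ab}U_k(s)\le U_k(s)$. This gives
$$\Bigl\{1-\sum_{j\ne k}p_j(s)\Bigr\}\Gamma_{ab}D(s)\le U_k(s)+R_k(a,s,b).$$
The factor in braces is at least $p_k(i)$. For $i\le s$ this holds because $p_k$ is nondecreasing, and for $i>s$ because the other $p_j$ are. □

**Theorem 2.3.** *For every data set, $k\le K$ and $1\le i\le m$,*
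$$\min_{b\ge i}\max_{s<i}\frac{V_k(b)-V_k(s)-R_k(0,s,b)}{x_b-x_s}\le\widehat F_{nk}(\tau_i)\le\max_{a<i}\min_{s\ge i}\frac{V_k(s)-V_k(a)+R_k(a,s,m)}{x_s-x_a}.$$

*Proof.* Put $c=p_k(i)$. Let $a$ be the largest zero of $U_k$ with $a<i$, and let $s\ge i$. Then $p_k\ge c$ on $(a,s]$, so (2) gives
$$U_k(s)\le V_k(s)-V_k(a)-c(x_s-x_a)+c\{D(s)-D(a)\}.$$
Since $D(m)=0\le D(a)$, we have $C_{am}D(s)\le D(a)$, and so $D(s)-D(a)\le\Gamma_{am}D(s)$. By (3), the last term of the display is at most $U_k(s)+R_k(a,s,m)$. The upper bound follows.

Next let $b$ be the smallest zero of $U_k$ with $b\ge i$, and let $s<i$. Then $p_k\le c$ on $(s,b]$, so
$$-U_k(s)\ge V_k(b)-V_k(s)-c(x_b-x_s)-c\{D(s)-D(b)\}.$$
Since $D(0)=0\le D(b)$, we have $D(s)-D(b)\le\Gamma_{0b}D(s)$, and (3) gives the lower bound. □

For $K=1$ the terms $R_k$ vanish, and Theorem 2.3 is the classical max–min formula [1].

## 3. Rate of convergence

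### 3.1. A finite sample bound

**Theorem 3.1.** *Let $n$, $K$, $G$ and $F_0\in\mathcal F_K$ be arbitrary. For $k\le K$, $t\le t'$ with $G([t,t'])>0$, and $y\ge0$, put*
$$\rho=10\sqrt{\frac{K+y}{nG([t,t'])}}.$$
*Then*
$$P\{\widehat F_{nk}(t)>F_{0k}(t')+\rho\}\le2e^{-y},\qquad P\{\widehat F_{nk}(t')<F_{0k}(t)-\rho\}\le2e^{-y}.$$

*Proof.* Condition on the inspection times, and suppose that $h\ge1$ of them lie in $[t,t']$. Let $W_j(i)=V_j(i)-\sum_{l\le i}n_lF_{0j}(\tau_l)$. For a fixed index $s$, define
$$A_j=\max_{u\le s}\frac{W_j(s)-W_j(u)}{h\vee(x_s-x_u)},\qquad B_j=\max_{v\ge s}\frac{W_j(s)-W_j(v)}{h\vee(x_v-x_s)},\qquad Z=\sum_{j=1}^K(A_j+B_j).$$
All these variables are nonnegative. Since $F_{0j}$ is nondecreasing, $V_j-W_j$ is convex in $x_i$. For $\alpha=x_s-x_u>0$ and $\beta=x_v-x_s>0$ we therefore get
$$V_j(s)-C_{uv}V_j(s)\le\frac{\beta(h\vee\alpha)A_j+\alpha(h\vee\beta)B_j}{\alpha+\beta}\le\{h\vee(\alpha\wedge\beta)\}(A_j+B_j). \tag{5}$$

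For the first inequality of the theorem, let $\tau_i$ and $\tau_s$ be the first and last inspection times in $[t,t']$. Then $x_s-x_a\ge h$ for all $a<i$. Theorem 2.3 and (5) give
$$\widehat F_{nk}(t)\le\widehat F_{nk}(\tau_i)\le F_{0k}(t')+A_k+\sum_{j\ne k}(A_j+B_j)\le F_{0k}(t')+Z.$$
For the second, let $\tau_{s+1}$ and $\tau_i$ be the first and last inspection times in $[t,t']$. Then $x_b-x_s\ge h$ for all $b\ge i$, and in the same way $\widehat F_{nk}(t')\ge F_{0k}(t)-Z$.

It remains to bound $Z$. On each side of $s$, number the observations outward by $r=1,2,\dots$, and put $c_r=1/(h\vee r)$, so that $\sum_rc_r^2\le2/h$. The Hájek–Rényi inequality [8] states that
$$P\Bigl(\max_rc_r|\xi_1+\dots+\xi_r|\ge z\Bigr)\le z^{-2}\sum_rc_r^2E\xi_r^2$$
for independent centered $\xi_r$ and nonincreasing $c_r>0$. The summands of $W_j$ have variance at most $F_{0j}(\infty)$. Integrating over $z$ shows that $EA_j$ and $EB_j$ are at most $2\{2F_{0j}(\infty)/h\}^{1/2}$. Since $F_{0+}(\infty)\le1$, we obtain $EZ\le6\sqrt{K/h}$.

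Changing the outcome of an observation with number $r$ raises at most one term of $Z$ and lowers at most one, each by at most $c_r$. Thus $Z$ changes by at most $c_r$, and the squares of these bounds sum to at most $4/h$ over both sides. McDiarmid's inequality [13] gives $P(Z>EZ+z)\le e^{-hz^2/2}$. Hence, given the inspection times,
$$P\bigl\{Z>7\sqrt{(K+y)/h}\bigr\}\le e^{-y}.$$

Finally, $h$ is binomial with mean $\bar h=nG([t,t'])$. We may assume $\rho\le1$, so that $\bar h\ge100y$ and $P(h<\bar h/2)\le e^{-\bar h/8}\le e^{-y}$. As $7\sqrt2<10$, the proof is complete. □

### 3.2. Local and uniform rates

The following corollaries assume nothing about $F_{0j}$ for $j\ne k$.

**Corollary 3.2.** *Let $c,\alpha,r_0>0$. Suppose that for $0<r\le r_0$,*
$$G([t_0-r,t_0])\wedge G([t_0,t_0+r])\ge r/c,\qquad|F_{0k}(t_0\pm r)-F_{0k}(t_0)|\le cr^\alpha.$$
*Then there is a $C=C(c,\alpha,r_0)$ such that for all $n$, $K$ and $y\ge0$,*
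$$P\Bigl\{|\widehat F_{nk}(t_0)-F_{0k}(t_0)|>C\Bigl(\frac{K+y}n\Bigr)^{\alpha/(2\alpha+1)}\Bigr\}\le4e^{-y}.$$

*Proof.* Let $r=\{(K+y)/n\}^{1/(2\alpha+1)}$. If $r\le r_0$, apply Theorem 3.1 to $[t_0,t_0+r]$ and $[t_0-r,t_0]$. If $r>r_0$, the claim is trivial for $C\ge r_0^{-\alpha}$. □

For $\alpha=1$ this gives the rate $n^{1/3}$, with bounds on all moments. If $F_{0k}$ is constant near $t_0$, taking $r=r_0$ in Theorem 3.1 gives the rate $n^{1/2}$.

**Corollary 3.3.** *Let $G$ be continuous on $[a,b]$, and suppose that*
$$F_{0k}(v)-F_{0k}(u)\le c\{G(v)-G(u)\},\qquad a\le u<v\le b. \tag{6}$$
*Let $I=[a',b']\subset[a,b]$ satisfy $G(b')<G(b)$, and either $G(a')>G(a)$ or $F_{0k}(a)=0$. There is a constant $C$, depending only on $c$ and the values of $G$ at $a,a',b',b$, with the following property. For all $n$, $K$, $t_0\in I$ and $y\ge0$, with probability at least $1-10e^{-y}$,*
$$|\widehat F_{nk}(t)-F_{0k}(t)|\le C\Bigl\{\frac{K+y+\log(1+n^{1/3}|G(t)-G(t_0)|)}n\Bigr\}^{1/3}\quad\text{for all }t\in I.$$

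*Proof.* For $l\in\mathbb Z$ let $[u_l,v_l]$ be the set of $t\in I$ with $l\le n^{1/3}\{G(t)-G(t_0)\}\le l+1$, if it is nonempty. Put $y_l=y+2\log(1+|l|)$ and $r_l=\{(K+y_l)/n\}^{1/3}\ge n^{-1/3}$. It suffices to bound the error on $[u_l,v_l]$ by a constant times $r_l$. This is trivial if $r_l$ exceeds a fixed constant, so we may assume that $r_l$ is small.

Choose $t'\le b$ with $G(t')=G(v_l)+r_l$. By Theorem 3.1, outside an event of probability $2e^{-y_l}$,
$$\widehat F_{nk}(t)\le\widehat F_{nk}(v_l)\le F_{0k}(t')+10r_l\le F_{0k}(t)+(2c+10)r_l,\qquad t\in[u_l,v_l].$$
The lower bound is symmetric if $G(u_l)-G(a)\ge r_l$. Otherwise we are in the case $F_{0k}(a)=0$, so $F_{0k}\le2cr_l$ on $[u_l,v_l]$ and the lower bound is trivial. Finally, $4\sum_le^{-y_l}\le10e^{-y}$. □

**Remark 3.4.** Under the assumptions of [6], Corollary 3.3 replaces (1) by
$$n^{-1/3}\log^{1/3}(e+n^{1/3}|t-t_0|), \tag{7}$$
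for each component and hence for the sum. It therefore contains Theorems 4.10 and 4.17 of [6]. It also gives the uniform rate of [12], without lower bounds on the derivatives.

That rate holds on the whole line if $K$ is fixed, $G$ is continuous, $F_{0+}(\infty)=1$, and (6) holds on $\mathbb R$ for all $k$. Indeed, let $r=\{(K+\log n)/n\}^{1/3}$, and apply Theorem 3.1 with $y=\log n$ to consecutive points of a grid $u_l$ with $G(u_l)=lr$. With probability tending to one, $\widehat F_{nk}\ge F_{0k}-O(r)$ everywhere, and $\widehat F_{nk}\le F_{0k}+O(r)$ where $G\le1-2r$. In the remaining region, use $\widehat F_{nk}\le1-\sum_{j\ne k}\widehat F_{nj}$ and $1-F_{0+}=O(r)$.

### 3.3. Dependence on the number of causes

Some dependence on $K$ is to be expected, since the MLE is inconsistent for continuous marks [11]. The order $\sqrt K$ in Theorem 3.1 is the correct one.

**Proposition 3.5.** *Let $K\ge2$ and let $T$ be uniform on $\{1,2\}$. Let $F_{01}(1)=1/8$, $F_{01}(2)=1/2$, and $F_{0j}(1)=F_{0j}(2)=w=1/(4K-4)$ for $2\le j\le K$. Then*
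$$\liminf_{n\to\infty}\sqrt n\,E\{\widehat F_{n1}(1)-F_{01}(1)\}^+\ge\sqrt{K-1}/50.$$

*Proof.* By (2), $\lambda_1=n_1-D(1)\le n_1$ and $V_j(2)=p_j(1)\lambda_1+p_j(2)\lambda_2\ge np_j(1)$. Hence $U_j(1)\ge Y_j^+$, where $Y_j=N_j(1)-n_1V_j(2)/n$. By Theorem 3.1, $p_1(1)<p_1(2)$ with probability tending to one. In that case $U_1(1)=0$ and
$$p_1(1)=\frac{N_1(1)}{n_1-D(1)}\ge\frac{N_1(1)}{n_1}\Bigl(1+\frac1{n_1}\sum_{j=2}^KY_j^+\Bigr).$$
For $j\ge2$, $Y_j/\sqrt n$ is asymptotically normal with mean zero and variance $w(1-w)/4$. So the right side, centered at $1/8$ and multiplied by $\sqrt n$, converges in law to a variable with mean
$$\frac{(K-1)\sqrt{w(1-w)}}{8\sqrt{2\pi}}\ge\frac{\sqrt{K-1}}{50}.$$
Fatou's lemma completes the proof. □

## 4. Exact constants

We now fix $K$ and a nonempty set $S\subset\{1,\dots,K\}$. Let $I$ be a compact interval of positive length in the interior of a compact interval $I'$. We assume that $G$ and $F_{01},\dots,F_{0K}$ have continuous positive derivatives $g$ and $f_{01},\dots,f_{0K}$ on $I'$. Then $F_{01},\dots,F_{0,K+1}$ are bounded away from zero near $I$.

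### 4.1. A variational problem

**Definition 4.1.** For $t\in I$ and $e:\mathbb R\to\mathbb R^K$, put $e_{K+1}=-e_+$ and
$$\|e\|_t^2=g(t)\sum_{j=1}^{K+1}\frac1{F_{0j}(t)}\int e_j(z)^2\,dz.$$
Call $e$ *admissible* if $e_S(0)\ge1$ and $z\mapsto e_j(z)+f_{0j}(t)z$ is nondecreasing for each $j\le K$. Define
$$J_S(t)=\inf\{\|e\|_t^2:e\text{ admissible}\},\qquad\widetilde J_S(t)=\frac{g(t)}{3f_{0S}(t)F_{0S}(t)\{1-F_{0S}(t)\}}.$$
For $S=\{k\}$ we write $J_k$ and $\widetilde J_k$.

**Proposition 4.2.** *The function $J_S$ is finite and continuous, and $J_S\ge\widetilde J_S$, with equality if $K=1$. Suppose that $S'=\{1,\dots,K\}\setminus S$ is nonempty, and put $\theta=F_{0S'}/(1-F_{0S})$. Then*
$$J_S\ge\widetilde J_S+\frac{g\,\theta^3}{3\Bigl\{\sqrt{f_{0S'}F_{0S'}(1-F_{0S'})}+\sqrt{(f_{0S'}+\theta f_{0S})\,\theta F_{0,K+1}}\Bigr\}^2}, \tag{8}$$
*with equality if $K=2$.*

The proof is in Section 5. The extra term in (8) has a simple source. The cheapest way to raise $F_S$ abruptly would lower $F_{S'}$ abruptly, and monotonicity forbids this.

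### 4.2. A lower bound for rate-regular estimators

**Definition 4.3.** A sequence of estimators $\check F_n$ of $F_S$ is *rate-regular* if for every $c$,
$$\lim_{M\to\infty}\limsup_{n\to\infty}\ \sup_F\ \sup_{t\in I}P_F\{|\check F_n(t)-F_S(t)|>Mn^{-1/3}\}=0.$$
Here $G$ is fixed, and $F$ ranges over the elements of $\mathcal F_K$ whose components are $c$-Lipschitz on $I'$.

By Corollary 3.2, both $\widehat F_{nS}$ and $\widetilde F_{nS}$ are rate-regular. We use the following alternatives, which are constructed in Section 5.

**Lemma 4.4.** *Let $t\in I$, $x>0$ and $\gamma>x^3J_S(t)/2$. Let $\varepsilon_n\to0$, $\ell_n=n\varepsilon_n^3\to\infty$ and $r_n\to0$. There are constants $L$, $c$ and $x'>x$ such that for large $n$ and each $s\in I$ with $|s-t|\le r_n$, some $F^s\in\mathcal F_K$ has the following properties.*

(a) *Its components are $c$-Lipschitz on $I'$, and $F^s=F_0$ outside $[s-L\varepsilon_n,s+L\varepsilon_n]$.*

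(b) $F_S^s(s)=F_{0S}(s)+x'\varepsilon_n$.

(c) *If $P_s$ is the law of the sample under $F^s$ and $\Lambda_s=dP_s/dP$, then $P_s(\Lambda_s>e^{\gamma\ell_n})\to0$ uniformly in $s$.*

**Theorem 4.5.** *Let $\check F_n$ be rate-regular.*

(i) *If $t_n\to t$ in $I$, $x_n\to\infty$ and $x_n=o(n^{1/3})$, then*
$$\liminf_{n\to\infty}x_n^{-3}\log P\{n^{1/3}|\check F_n(t_n)-F_{0S}(t_n)|>x_n\}\ge-\tfrac12J_S(t).$$

(ii) *If $I_n\subset I$ are intervals with $\ell_n=\log(n^{1/3}|I_n|)\to\infty$, then*
$$\Bigl(\frac n{2\ell_n}\Bigr)^{1/3}\sup_{I_n}J_S^{1/3}|\check F_n-F_{0S}|\ge1-o_p(1).$$

*Proof.* Part (i) is a change of measure in the manner of Bahadur [2], and part (ii) uses a mixture of alternatives as in [3]. In the setting of Lemma 4.4, let $E_s=\{\check F_n(s)-F_{0S}(s)>x\varepsilon_n\}$. Since $n^{1/3}\varepsilon_n\to\infty$, properties (a), (b) and rate-regularity give $P_s(E_s)\to1$ uniformly in $s$.

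For (i), take $\varepsilon_n=x_nn^{-1/3}$, $x=1$ and $s=t_n$. Then $\ell_n=x_n^3$, and for any $\gamma>J_S(t)/2$,
$$P(E_s)\ge e^{-\gamma\ell_n}P_s(E_s,\Lambda_s\le e^{\gamma\ell_n})=e^{-\gamma\ell_n}\{1-o(1)\}.$$

For (ii), take $\varepsilon_n=(\ell_n/n)^{1/3}$ and a subinterval of $I_n$ of length $|I_n|/\ell_n$. By passing to subsequences, we may assume that it converges to a point $t$. Let $x^3J_S(t)/2<\gamma<1$. The subinterval contains $N=e^{\ell_n(1+o(1))}$ points $s$ for which the intervals in (a) are disjoint. Given the inspection times, the corresponding $\Lambda_s$ are independent with mean one.

Let $\bar\Lambda$ and $\bar\Lambda'$ be the averages of $\Lambda_s$ and $\Lambda_s1\{\Lambda_s\le e^{\gamma\ell_n}\}$ over these points. By (c), $E(\bar\Lambda-\bar\Lambda')\to0$. The conditional variance of $\bar\Lambda'$ is at most $e^{\gamma\ell_n}/N\to0$. Hence $E|\bar\Lambda-1|\to0$, and
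$$P\Bigl(\bigcap_sE_s^c\Bigr)\le E|\bar\Lambda-1|+\max_sP_s(E_s^c)\to0.$$
Now let $x^3$ increase to $2/J_S(t)$, and use the continuity of $J_S$. □

### 4.3. The MLE attains the bound

**Theorem 4.6.** (i) *If $t_n\to t$ in $I$, $x_n\to\infty$ and $x_n=o(n^{1/3})$, then*
$$x_n^{-3}\log P\{n^{1/3}|\widehat F_{nS}(t_n)-F_{0S}(t_n)|>x_n\}\to-\tfrac12J_S(t).$$

(ii) *If $I_n\subset I$ are intervals with $\ell_n=\log(n^{1/3}|I_n|)\to\infty$, then*
$$\Bigl(\frac n{2\ell_n}\Bigr)^{1/3}\sup_{I_n}J_S^{1/3}|\widehat F_{nS}-F_{0S}|\to_p1.$$

*Both statements hold for the naive estimator with $\widetilde J_S$ in place of $J_S$.*

The main step is the following lemma, proved in Section 5.

**Lemma 4.7.** *Let $t_n\to t$ in $I$, $\varepsilon_n\to0$ and $\ell_n=n\varepsilon_n^3\to\infty$. Then*
$$\limsup_{n\to\infty}\ell_n^{-1}\log P\{|\widehat F_{nS}(t_n)-F_{0S}(t_n)|>\varepsilon_n\}\le-\tfrac12J_S(t).$$

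*Proof of Theorem 4.6.* The lower bounds follow from Theorem 4.5, and the upper bound in (i) is Lemma 4.7. For (ii), let $\varepsilon_n=(\ell_n/n)^{1/3}$ and $x^3>2$. By Lemma 4.7 and compactness,
$$\sup_{t\in I}P\{J_S(t)^{1/3}|\widehat F_{nS}(t)-F_{0S}(t)|>x\varepsilon_n\}\le\exp\{-\ell_n(x^3/2-o(1))\}.$$
For fixed $\delta>0$, cover $I_n$ by a grid of mesh at most $\delta\varepsilon_n$ with $O(e^{\ell_n})$ points. With probability tending to one, the weighted error is at most $x\varepsilon_n$ at all grid points. By monotonicity of $\widehat F_{nS}$ and continuity of $J_S$, it is then at most $\{x+O(\delta)+o(1)\}\varepsilon_n$ on $I_n$. Let $\delta\downarrow0$ and $x^3\downarrow2$. The statement for the naive estimator is the case $K=1$. □

Taking $I_n=[t_0,t_0+r_n]$ in (ii) shows that the order of the envelope (7) cannot be improved at any distance $r_n\gg n^{-1/3}$ from $t_0$.

**Corollary 4.8.** *We have $(n/\log n)^{1/3}\sup_I|\widehat F_{nk}-F_{0k}|\to_p\{2/(3\min_IJ_k)\}^{1/3}$. If $K\ge2$, then*
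$$\frac{\sup_I|\widehat F_{nk}-F_{0k}|}{\sup_I|\widetilde F_{nk}-F_{0k}|}\to_p\Bigl(\frac{\min_I\widetilde J_k}{\min_IJ_k}\Bigr)^{1/3}<1.$$

*Proof.* For a fixed interval, $\ell_n\sim\frac13\log n$. Apply Theorem 4.6(ii) to $I$ and to short subintervals containing a minimizer of $J_k$, and do the same for the naive estimator. The strict inequality follows from (8). □

**Remark 4.9.** These results concern large errors and the supremum norm. They do not order the asymptotic mean squared errors that were simulated in [7], and they do not give a limit law for the supremum as in [4].

## 5. Technical proofs

In this section $t\in I$ is fixed. We write $w_j=F_{0j}(t)$, $f_j=f_{0j}(t)$, $g=g(t)$, $J=J_S(t)$ and $\|\cdot\|=\|\cdot\|_t$. We use the following dilation property. If $|v_S(0)|\ge1$ and each $v_j(z)+(1+\eta)f_jz$ is nondecreasing, then
$$\|v\|^2\ge J/(1+\eta). \tag{9}$$
Indeed, either $v(z/(1+\eta))$ or $-v(-z/(1+\eta))$ is admissible.

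*Proof of Proposition 4.2.* For one $k\in S$ take $e_k(z)=(1-f_kz)^+1\{z\ge0\}$, and let the other components be zero. This shows that $J<\infty$, and that $J\le\widetilde J_S(t)$ if $K=1$. Continuity follows from (9) and the continuity of $g$, $f_{0j}$ and $F_{0j}$.

Let $Q=\sum_{j\le K+1}e_j^2/w_j$. By the Cauchy–Schwarz inequality, $Q\ge e_S^2/\{w_S(1-w_S)\}$. An admissible $e$ has $e_S(z)\ge1-f_Sz$ for $z\ge0$, and so $J\ge\widetilde J_S(t)$.

Merging the causes within $S$ and within $S'$ preserves admissibility and does not increase $Q$. It therefore suffices to prove equality in (8) for $K=2$ and $S=\{1\}$. In this case
$$Q=\frac{e_1^2}{w_1(1-w_1)}+\frac{(e_2+\theta e_1)^2}{\theta w_3}\qquad\text{and}\qquad Q\ge\frac{e_2^2}{w_2(1-w_2)}.$$
Let $\zeta=-e_2(0)$. For $z<0$ we have $-e_2(z)\ge\zeta+f_2z$. For $z\ge0$ we have $e_1(z)\ge1-f_1z$ and $(e_2+\theta e_1)(z)\ge\theta-\zeta-(f_2+\theta f_1)z$. Put $A=f_2w_2(1-w_2)$ and $B=(f_2+\theta f_1)\theta w_3$. Integration gives
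$$\|e\|^2\ge\widetilde J_1(t)+\frac g3\Bigl[\frac{(\zeta^+)^3}A+\frac{\{(\theta-\zeta)^+\}^3}B\Bigr].$$
The bracket has minimum $\theta^3/(\sqrt A+\sqrt B)^2$, attained at $\zeta=\theta\sqrt A/(\sqrt A+\sqrt B)$. For this $\zeta$, equality holds for
$$\begin{aligned}&e_2=-(\zeta+f_2z)^+,&&e_1=-w_1e_2/(1-w_2),&&z<0,\\&e_1=(1-f_1z)^+,&&e_2=-\theta e_1+\{\theta-\zeta-(f_2+\theta f_1)z\}^+,&&z\ge0.\end{aligned}$$
This function is admissible: $e_2$ is continuous with slope at least $-f_2$, and $e_1$ has slope at least $-f_1$ and jumps upward at zero. □

*Proof of Lemma 4.4.* Choose an admissible $e$ and numbers $b>a>x$ with $a^2b\|e\|^2<2\gamma$. The slope constraints and $\|e\|<\infty$ imply that $e$ is bounded. Multiply $e$ by $(1-|z|/L')^+$, and then average over $[z,z+\delta]$. The result $\bar e$ is Lipschitz with compact support. It satisfies $\|\bar e\|\le\|e\|$, $\bar e_S(0)\ge1-O(\delta)$ and $\bar e_j'\ge-f_j-O(1/L')$.

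For $L'$ large and $\delta$ small, the function $e^*(z)=a\bar e(z/b)$ has $\|e^*\|^2<2\gamma$ and $x':=e^*_S(0)>x$. The slope of $e_j^*$ is bounded below by a constant strictly larger than $-f_j$. Put
$$F^s(u)=F_0(u)+\varepsilon_ne^*\bigl((u-s)/\varepsilon_n\bigr).$$
For large $n$ its components are nondecreasing, so $F^s\in\mathcal F_K$, and (a) and (b) hold.

The variable $\log\Lambda_s$ is a sum of $n$ i.i.d. terms. Each is $O(\varepsilon_n)$, and is nonzero with probability $O(\varepsilon_n)$. By Taylor expansion, its mean under $P_s$ is $\varepsilon_n^3\{\|e^*\|^2/2+o(1)\}$, uniformly in $s$. Thus $\log\Lambda_s$ has mean $\ell_n\{\|e^*\|^2/2+o(1)\}$ and variance $O(\ell_n)$, and (c) follows from Chebyshev's inequality. □

*Proof of Lemma 4.7.* We write $\varepsilon=\varepsilon_n$ and $\ell=\ell_n$. Call a sequence of events *negligible* if $\limsup\ell^{-1}\log P\le-J/2$. A finite union of negligible events is negligible. For $j\le K+1$ and intervals $B$, define
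$$\hat w_j(z)=\widehat F_{nj}(t_n+\varepsilon z),\qquad\hat e_j(z)=\varepsilon^{-1}(\widehat F_{nj}-F_{0j})(t_n+\varepsilon z),$$
$$\mu(B)=\frac1{n\varepsilon}\sum_r1\{T_r\in t_n+\varepsilon B\},\qquad\nu_j(B)=\frac1{n\varepsilon^2}\sum_r1\{T_r\in t_n+\varepsilon B\}\{\Delta_j^r-F_{0j}(T_r)\}.$$
For $j\le K$, let $\psi_j(z)=\phi_j(i)/(n\varepsilon^2)$, where $i$ is the number of $\tau_l\le t_n+\varepsilon z$. By Lemma 2.1, $\psi_j\ge0$ and $\psi_j(z-)\,d\hat w_j(z)=0$. Where $\hat w_j$ and $\hat w_{K+1}$ are positive, we also have
$$d\psi_j=\frac{d\nu_j-\hat e_j\,d\mu}{\hat w_j}-\frac{d\nu_{K+1}-\hat e_{K+1}\,d\mu}{\hat w_{K+1}}. \tag{10}$$
We repeatedly use that, for a signed measure $\nu$ on an interval $B$,
$$\Bigl|\int_Bb\,d\nu\Bigr|\le\{\sup_B|b|+\mathrm{TV}_B(b)\}\sup_{B'\subset B}|\nu(B')|, \tag{11}$$
where TV is total variation and $B'$ ranges over intervals.

*Step 1: the noise.* Fix $L$ and $\eta'>0$. By Bernstein's inequality on a finite grid, and since $n\varepsilon/\ell\to\infty$, outside a negligible event
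$$\sup_{B\subset[-L,L]}\bigl|\mu(B)-g|B|\bigr|\le\eta'. \tag{12}$$
Let $B$ be a fixed interval of length $\delta$, and condition on inspection times with $\mu(B)\le2g\delta$. Hoeffding's maximal inequality [9] bounds the probability of $\sup_{B'\subset B}|\nu_j(B')|>a$ by $2\exp\{-\ell a^2/(4g\delta)\}$. Hence, outside a negligible event,
$$\max_j\sup_{B'\subset B}|\nu_j(B')|\le\sqrt{2gJ\delta}. \tag{13}$$
For bounded $b:\mathbb R\to\mathbb R^K$ with compact support, put $b_{K+1}=-b_+$ and $\Xi(b)=\sum_{j\le K+1}w_j^{-1}\int b_j\,d\nu_j$. Then $n\varepsilon^2\Xi(b)$ is a sum of $n$ i.i.d. bounded centered variables, each with variance $\varepsilon\{\|b\|^2+o(1)\}$. If $\|b\|=1$ and $a>0$, Bernstein's inequality gives
$$P\{\Xi(b)>a\}\le\exp\{-\ell(a^2/2-o(1))\}. \tag{14}$$

*Step 2: a priori bounds.* We claim that there is an $M$, independent of $L$, such that for each fixed $L$, outside a negligible event,
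$$|\hat e_j|\le M\quad(j\le K+1),\qquad\psi_j\le M\quad(j\le K)\qquad\text{on }[-L,L]. \tag{15}$$
Apply Corollary 3.2 with $\alpha=1$ and $y=J\ell$ at the points $t_n+\varepsilon z$ with $z$ an integer, and use monotonicity. This gives a constant $M_0$ such that, on any fixed compact interval, $|\hat e_j|\le M_0$ outside a negligible event. In particular $\hat w_j=w_j+O(\varepsilon)$ there.

Since $f_j>0$, the function $\hat w_j$ must then increase on every subinterval of length $M_1=3M_0/\min_jf_j$. So for each $z\in[-L,L]$ there is a $z_0\in[z-M_1,z]$ with $\psi_j(z_0-)=0$. Integrate (10) over $[z_0,z]$, using (11), (12), the monotonicity of $\hat w_j$ and $\hat w_{K+1}$, and (13) on unit intervals. The resulting bound on $\psi_j(z)$ does not depend on $L$, which proves (15).

*Step 3: a localized basic inequality.* Let $\kappa(z)=(1-|z|/L)^+$ and $v=\kappa\hat e$. We integrate by parts, in a localized version of the argument of [7], Lemma 2.17. For $j\le K$ we have $\psi_j(z-)\,d\hat e_j(z)\le0$, because $\psi_j(z-)\,d\hat w_j(z)=0$ and $F_{0j}$ is nondecreasing. Hence
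$$\int\kappa^2\hat e_j\,d\psi_j=-\int\psi_j(z-)\,d(\kappa^2\hat e_j)\ge-\frac{2M}L\int|v_j|\,dz.$$
Sum over $j\le K$, and use (10), $\hat e_{K+1}=-\hat e_+$ and the Cauchy–Schwarz inequality. This gives
$$\sum_{j=1}^{K+1}\int\frac{v_j^2}{\hat w_j}\,d\mu\le\sum_{j=1}^{K+1}\int\frac{\kappa v_j}{\hat w_j}\,d\nu_j+CL^{-1/2}\|v\|,$$
where $C$ does not depend on $L$.

Fix $\eta\in(0,1)$, and then $L$ so large that $CL^{-1/2}\le\eta$ and $2M/L\le\eta\min_jf_j$. By (15) and monotonicity, $v_j^2$ and $\kappa v_j$ have supremum and total variation bounded by a constant depending only on $L$ and the model. The function $1/\hat w_j-1/w_j$ is monotone and uniformly $O(\varepsilon)$ on $[-L,L]$. By (11)–(13), with $\eta'$ small enough, we obtain
$$\|v\|^2\le\Xi(\kappa v)+\eta\|v\|+\eta \tag{16}$$
for large $n$, outside a negligible event.

*Step 4: reduction to finite dimension.* Partition $[-L,L]$ into intervals of length $\delta$, and let $\Pi$ replace a function by its averages over these intervals. By (11) and (13), outside a negligible event,
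$$|\Xi(\kappa v)-\Xi(\Pi\kappa v)|=O(\sqrt\delta)\le\eta,$$
if $\delta$ is fixed and small enough. The range of $\Pi$ is finite-dimensional. Let $\mathcal N$ be a finite $\eta$-net of its unit sphere, and put $\Xi^*=\max_{b\in\mathcal N}\Xi(b)$. On this space the linear functional $\Xi$ has norm at most $\Xi^*/(1-\eta)$. Since $\|\Pi\kappa v\|\le\|v\|$, (16) gives
$$\|v\|^2\le\Bigl(\frac{\Xi^*}{1-\eta}+\eta\Bigr)\|v\|+2\eta. \tag{17}$$

Now suppose that $|\hat e_S(0)|>1$, so that $|v_S(0)|>1$. For $j\le K$ and large $n$,
$$dv_j\ge-\{f_j+o(1)+M/L\}\,dz\ge-(1+\eta)f_j\,dz.$$
So $\|v\|^2\ge J/(1+\eta)$ by (9). Then (17) forces $\Xi^*\ge a_\eta$, where $a_\eta$ is a constant that tends to $\sqrt J$ as $\eta\downarrow0$. By (14) and a union bound over $\mathcal N$,
$$\limsup_{n\to\infty}\ell^{-1}\log P\{|\hat e_S(0)|>1\}\le-\tfrac12\min(J,a_\eta^2)$$
for all small $\eta$. Letting $\eta\downarrow0$ completes the proof. □
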